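\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=false,linktocpage=true]{hyperref}

\newtheorem{teore}{Theorem}[section]
\newtheorem{lem}[teore]{Lemma}
\newtheorem{coro}[teore]{Corollary}
\newtheorem{obs}[teore]{Remark}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\psib}{\boldsymbol{\psi}}
\newcommand{\phib}{\boldsymbol{\phi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}

\title[A short proof of blow-up for Schr\"odinger systems]{A short proof of blow-up for Schr\"odinger systems with quadratic-type nonlinearities in dimensions five and six}
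\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B44, 35J50}
\keywords{Nonlinear Schr\"odinger system; Quadratic-type interactions; Ground states; Blow-up; Virial identity}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Noguera and Pastor on finite-time blow-up of radial solutions of quadratic-type Schr\"odinger systems without mass-resonance, in dimensions five and six. The existence of ground states in the energy-critical case is proved along the way. The solution is compared with a ground state through a single dilation. The argument needs no concentration-compactness, no Pohozaev identity, no formula for a best constant and no super-modularity of the potential.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider, in dimensions $n=5$ and $n=6$, the Cauchy problem
\begin{equation}\label{system}
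\begin{cases}
i\alpha_k\partial_t u_k+\gamma_k\Delta u_k-\beta_k u_k+f_k(\ub)=0,\qquad k=1,\ldots,l,\\
\ub(\cdot,0)=\ub_0,
\end{cases}
\end{equation}
for a $\C^l$-valued function $\ub=(u_1,\ldots,u_l)$ of $(x,t)\in\R^n\times\R$. The coefficients satisfy $\alpha_k,\gamma_k>0$ and $\beta_k\geq0$. Systems of this kind describe waves interacting in quadratic optical media. The basic example, studied by Hayashi, Ozawa and Tanaka \cite{HOT}, is
\begin{equation}\label{example}
i\partial_tu+\Delta u=-2\overline uv,\qquad i\partial_tv+\kappa\Delta v=-u^2,\qquad\kappa>0.
\end{equation}

Throughout the paper the nonlinearities satisfy the following hypotheses of Noguera and Pastor \cite{NP}.
\begin{itemize}
\item[(H1)] $f_k(\mathbf 0)=0$ for every $k$.
\item[(H2)] The first-order partial derivatives of each $f_k$ are Lipschitz on $\C^l$.
\item[(H3)] $f_k=\partial F/\partial\overline z_k+\overline{\partial F/\partial z_k}$ for some $F:\C^l\to\C$ and every $k$.
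\item[(H4)] $\im\sum_k\sigma_kf_k(\zb)\overline z_k=0$ on $\C^l$, for some $\sigma_1,\ldots,\sigma_l>0$.
\item[(H5)] $F(\lambda\zb)=\lambda^3F(\zb)$ for $\lambda>0$ and $\zb\in\C^l$.
\item[(H6)] $\left|\re\int F(u_1,\ldots,u_l)\,dx\right|\leq\int F(|u_1|,\ldots,|u_l|)\,dx$.
\item[(H7)] $F$ is real on $\R^l$, and each $f_k$ is non-negative on $[0,\infty)^l$.
\end{itemize}
As is implicit in \cite{NP}, we exclude the linear case $\re F\equiv0$, in which there are no ground states. That paper also has a super-modularity hypothesis (H8), which we do not need.

System \eqref{system} is called mass-resonant when (H4) holds with $\sigma_k=\alpha_k/\gamma_k$. For \eqref{example} this means $\kappa=1/2$. Without mass-resonance the second derivative of the variance contains an extra term, and the usual convexity proof of blow-up breaks down. Inui, Kishimoto and Nishimura \cite{IKN} proved radial blow-up for \eqref{example} by using only the momentum part of the localized virial identity of Ogawa and Tsutsumi \cite{OT}. They credit the negative-energy case to unpublished work of Yoshida. Noguera and Pastor \cite[Theorem 4.1]{NP} extended the result to \eqref{system}, after constructing ground states for $n=6$ by concentration-compactness \cite[Theorem 3.3]{NP}. Dinh and Forcella \cite{DF} then treated cylindrically symmetric data.

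In both \cite{NP} and \cite{DF} the blow-up hypotheses are exploited in the same way. One starts from the sharp Gagliardo--Nirenberg or Sobolev inequality for the system, quoted from \cite{NP2} when $n=5$. Its constant is expressed through the ground state by means of Pohozaev-type identities. The kinetic energy is then trapped by studying an auxiliary function of one variable, with separate cases according to the sign of the energy.

Our goal is a shorter proof of the two theorems of \cite{NP}, which are Theorems \ref{thm:gs} and \ref{thm:blowup} below. The main simplification is Lemma \ref{lem:trap}. We dilate the solution, keeping its charge, until its kinetic energy equals that of the ground state. Comparing potential energies then gives one inequality, which yields both the trapping and a uniform negative bound for the virial functional. This works in both dimensions and for either sign of the energy, and it uses no Pohozaev identity. The comparison is needed only for radial functions, so it can be proved directly, without (H8). The only result about \eqref{system} that we quote is the local Cauchy theory with its conservation laws.

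The tools themselves are known. Concavity of the energy along dilations goes back to Berestycki and Cazenave \cite{BC} (see also \cite{LeCoz}). They dilate onto the zero set of the virial functional, while we dilate onto a level set of the kinetic energy. For $n=5$ we maximize a quotient over radial functions, as in Strauss \cite{Strauss} and Weinstein \cite{Weinstein}. For $n=6$ we reduce the vector problem to a scalar one. This reduction is in Barbosa and Montenegro \cite[Section 2.1]{BM}, and similar ones appear in \cite{Correia,FGS}. The last step is a Riccati inequality for the localized virial, as in \cite{BHL,IKN,DF}. The closest versions are those of Nguyen and Dinh \cite{ND}, for \eqref{example} with $n=4$, and of Liu and Yang \cite{LY}, who bound the whole lifespan for scalar equations without symmetry.

Section \ref{sec:prel} fixes the notation and collects the background. Section \ref{sec:gs} constructs the critical ground states and proves the comparison property. Section \ref{sec:blowup} proves the blow-up theorem.

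\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We always take $n\in\{5,6\}$. Integrals in $x$ are over $\R^n$ unless a domain is shown, and $C$ is a positive constant that may change between occurrences. Boldface symbols such as $\mathbf H^1$ denote spaces of $\C^l$-valued functions, regarded as real vector spaces. We write $\langle g,h\rangle=\re\int g\overline h\,dx$ and $G=\re F$, and we set
\[
Q(\vb)=\sum_k\frac{\alpha_k\sigma_k}{2}\|v_k\|_{L^2}^2,\qquad
K(\vb)=\sum_k\gamma_k\|\nabla v_k\|_{L^2}^2,\qquad
P(\vb)=\int G(\vb)\,dx,
\]
\[
\E=K-2P,\qquad E(\vb)=\E(\vb)+\sum_k\beta_k\|v_k\|_{L^2}^2,\qquad \T=K-\frac n2P.
\]
Thus $Q$ is the charge, $E$ is the energy and $\T$ is the virial functional. Both $H^1(\R^n)$ and $\dot H^1(\R^6)$ embed in $L^3$.

\subsection{Consequences of the hypotheses}
Hypothesis (H3) says that $f_k=2\,\partial G/\partial\overline z_k$. Hence $G$ is $C^1$, and by (H5) and Euler's identity
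\begin{equation}\label{euler}
G'(\zb)\wb=\re\sum_kf_k(\zb)\overline w_k,\qquad \re\sum_kf_k(\zb)\overline z_k=3G(\zb).
\end{equation}
Also by (H5), each $f_k$ is homogeneous of degree two, $|f_k(\zb)|\leq C|\zb|^2$ and $|G(\zb)|\leq C|\zb|^3$. In particular, $\vb\mapsto f_k(\vb)$ is continuous from $\mathbf L^3$ to $L^{3/2}$, and $P$ is $C^1$ on $\mathbf L^3$.

\subsection{Radial functions}
The following estimate of Strauss \cite{Strauss} will give both the compactness in dimension five and the control of the virial error.

\begin{lem}\label{lem:tail}
If $\vb\in\mathbf H^1(\R^n)$ is radial and $R\geq1$, then
\[
\int_{|x|\geq R}|\vb|^3\,dx\leq CR^{-2}\|\vb\|_{L^2}^{5/2}\|\nabla\vb\|_{L^2}^{1/2}.
\]
\end{lem}

\begin{proof}
By density we may take $\vb$ smooth with compact support. For $r\geq R$,
\[
R^4|\vb(r)|^2\leq 2\int_r^\infty|\vb(s)||\vb'(s)|s^{n-1}\,ds\leq C\|\vb\|_{L^2}\|\nabla\vb\|_{L^2}.
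\]
Apply this bound to one factor of $|\vb|^3$ and integrate.
\end{proof}

\subsection{Local well-posedness}
We use the standard Cauchy theory of \cite[Section 3]{NP2}, in particular Theorems 3.9 and 3.10 there. For $\ub_0\in\mathbf H^1$, problem \eqref{system} has a unique maximal solution
\[
\ub\in C(I;\mathbf H^1)\cap L^2_{\mathrm{loc}}(I;\mathbf W^{1,2n/(n-2)})
\]
on an open interval $I\ni0$, and $Q$ and $E$ are conserved. The mass-resonance assumed in \cite{NP2} enters these statements only through the charge. Under (H4), the duality between $H^{-1}$ and $H^1$ gives directly $\frac{d}{dt}Q(\ub)=-\im\int\sum_k\sigma_kf_k(\ub)\overline u_k\,dx=0$.

By uniqueness, radial data give radial solutions. Since $2<3\leq 2n/(n-2)$, we also have $\ub\in L^2_{\mathrm{loc}}(I;\mathbf W^{1,3})$.

\section{Ground states}\label{sec:gs}

Put $\omega=1$ if $n=5$ and $\omega=0$ if $n=6$. The blow-up threshold comes from the elliptic system
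\begin{equation}\label{elliptic}
-\gamma_k\Delta\psi_k+\omega\frac{\alpha_k\sigma_k}{2}\psi_k=f_k(\psib),\qquad k=1,\ldots,l,
\end{equation}
which does not involve the $\beta_k$. By a solution we mean a real-valued weak solution in $\mathbf H^1(\R^5)$ or in $\dot{\mathbf H}^1(\R^6)$. The action is $S=\frac12N-P$, where
\[
N=K+Q\quad\text{if }n=5,\qquad N=K\quad\text{if }n=6.
\]

\begin{defi}
A ground state is a non-zero solution of \eqref{elliptic} whose action is least among all non-zero solutions.
\end{defi}

These are the sets $\mathcal G_5(1,\mathbf 0)$ and $\mathcal G_6$ of \cite{NP}. Consider the quotient
\[
J(\vb)=\frac{P(\vb)}{N(\vb)^{3/2}},\qquad\vb\neq\mathbf 0,
\]
which is bounded and is unchanged when $\vb$ is multiplied by a positive number. Testing \eqref{elliptic} with $\psib$ and using \eqref{euler} gives $N(\psib)=3P(\psib)$. So on non-zero solutions $S=N/6$ and $J=N^{-1/2}/3$. Therefore
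\begin{equation}\label{gsJ}
\text{the ground states are the non-zero solutions with the largest value of }J.
\end{equation}

Let $W(x)=24(1+|x|^2)^{-2}$. The next result contains \cite[Theorem 3.3]{NP}.

\begin{teore}\label{thm:gs}
For $n=6$, system \eqref{elliptic} has a ground state of the form $\ab W$ with $\ab\in[0,\infty)^l$.
\end{teore}

\subsection{The scalar Sobolev inequality}
The following lemma is the six-dimensional case of the theorem of Aubin \cite{Aubin} and Talenti \cite{Talenti}, whose radial version is due to Bliss \cite{Bliss}. We include a proof, to show that no compactness argument lies behind it. The proof combines the Emden--Fowler substitution with a one-dimensional argument going back to Sz.-Nagy \cite{Nagy}.

\begin{lem}\label{lem:sobolev}
The function $W$ maximizes $\|g\|_{L^3}/\|\nabla g\|_{L^2}$ on $\dot H^1(\R^6)\setminus\{0\}$.
\end{lem}

\begin{proof}
Replacing $g$ by the symmetric decreasing rearrangement of $|g|$ preserves $\|g\|_{L^3}$ and does not increase $\|\nabla g\|_{L^2}$ \cite[Lemma 7.17]{LL}. By this and density, it suffices to compare $W$ with non-negative, radial, bounded functions $g$ of compact support. Then $y(s)=e^{2s}g(e^s)$ is continuous and tends to $0$ as $s\to\pm\infty$. Multiplying $g$ by a constant, we assume $\max y=6$. Up to the common factor $|\mathbb S^5|$, the quantities $\|\nabla g\|_{L^2}^2$ and $\|g\|_{L^3}^3$ equal
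\[
A(y)=\int_\R(y'-2y)^2\,ds=\int_\R\big((y')^2+4y^2\big)\,ds\qquad\text{and}\qquad B(y)=\int_\R y^3\,ds.
\]
The polynomial $V(\tau)=4\tau^2-\frac23\tau^3$ is non-negative on $[0,6]$, and $y$ goes from $0$ to $6$ and back. Hence
\begin{equation}\label{nagy}
A(y)-\frac23B(y)=\int_\R\big((y')^2+V(y)\big)\,ds\geq2\int_\R|y'|\sqrt{V(y)}\,ds\geq4\int_0^6\sqrt{V(\tau)}\,d\tau.
\end{equation}
The function $W$ corresponds to $w=6\sech^2s$, which satisfies $(w')^2=V(w)$ and $-w''+4w=w^2$. The first equation and the monotonicity of $w$ on each half-line give equality in \eqref{nagy} for $w$. The second equation gives $A(w)=B(w)$. So the last member of \eqref{nagy} is $\frac13B(w)$, and
\[
A(y)\geq\frac23B(y)+\frac13B(w)\geq B(y)^{2/3}B(w)^{1/3},
\]
with equality when $y=w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gs}}
We treat the two dimensions together. Let $\Hc$ be the space of radial functions in $\mathbf H^1(\R^5)$ if $n=5$, and the whole of $\dot{\mathbf H}^1(\R^6)$ if $n=6$.

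\begin{lem}\label{lem:max}
The supremum of $J$ on $\Hc\setminus\{\mathbf 0\}$ is attained at a non-negative solution $\phib$ of \eqref{elliptic}. If $n=6$, one can take $\phib$ to be a constant vector times $W$.
\end{lem}

\begin{proof}
Replacing each component of $\vb$ by its modulus does not increase $N$. By (H6), the new value of $P$ is at least $|P(\vb)|$. Since $G\not\equiv0$, the functional $P$ does not vanish identically on $\Hc$, and so $\sup J>0$. We first find a maximizer.

Let $n=5$, and take a maximizing sequence with $N(\vb_j)=1$ and $\vb_j\rightharpoonup\phib$ in $\Hc$. Rellich's theorem on balls and Lemma \ref{lem:tail} give $\vb_j\to\phib$ in $\mathbf L^3$. Thus $P(\phib)=\sup J>0$ and $N(\phib)\leq1$, so $\phib$ is a maximizer.

Let $n=6$, and let $\ab$ maximize $G$ on the ellipsoid $\sum_k\gamma_k|z_k|^2=1$ in $\C^l$. Then $G(\ab)>0$, because $\sup J>0$. For $\vb\in\Hc\setminus\{\mathbf 0\}$ put $g=(\sum_k\gamma_k|v_k|^2)^{1/2}$. Homogeneity gives $G(\vb)\leq G(\ab)g^3$, and the Cauchy--Schwarz inequality gives $|\nabla g|^2\leq\sum_k\gamma_k|\nabla v_k|^2$. By Lemma \ref{lem:sobolev},
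\[
J(\vb)\leq G(\ab)\frac{\|g\|_{L^3}^3}{\|\nabla g\|_{L^2}^3}\leq G(\ab)\frac{\|W\|_{L^3}^3}{\|\nabla W\|_{L^2}^3}=J(\ab W).
\]
So $\phib=\ab W$ is a maximizer.

In both cases, after taking moduli and multiplying by a positive number, we may assume that $\phib$ is non-negative and $N(\phib)=3P(\phib)$. The equation $J'(\phib)=0$ then reads $S'(\phib)=0$ on $\Hc$. For $n=6$ this is \eqref{elliptic}. For $n=5$ the functional $S'(\phib)$ is invariant under rotations. It therefore takes the same value at a test function and at its average over rotations, which lies in $\Hc$. So \eqref{elliptic} holds in this case too. (This is the principle of symmetric criticality \cite{Palais}.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}]
For $n=6$ every solution lies in $\Hc$. By \eqref{gsJ}, the solution $\phib$ of Lemma \ref{lem:max} is a ground state.
\end{proof}

The following comparison is the only property of ground states used in the rest of the paper.

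\begin{coro}\label{cor:compare}
Let $n\in\{5,6\}$ and let $\psib$ be any ground state. If $\vb\in\Hc$ and $N(\vb)=N(\psib)$, then $P(\vb)\leq P(\psib)$.
\end{coro}

\begin{proof}
Lemma \ref{lem:max} and \eqref{gsJ} give $J(\vb)\leq J(\phib)\leq J(\psib)$.
\end{proof}

\section{Blow-up in finite time}\label{sec:blowup}

We can now state the main result, which is \cite[Theorem 4.1]{NP}.

\begin{teore}\label{thm:blowup}
Let $\psib$ be a ground state of \eqref{elliptic}, and let $\ub_0\in\mathbf H^1(\R^n)$ be radial. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $n=5$, and
\begin{equation}\label{hyp5}
Q(\ub_0)E(\ub_0)<Q(\psib)\E(\psib),\qquad Q(\ub_0)K(\ub_0)>Q(\psib)K(\psib).
\end{equation}
\item[(ii)] $n=6$, and
\begin{equation}\label{hyp6}
E(\ub_0)<\E(\psib),\qquad K(\ub_0)>K(\psib).
\end{equation}
\end{itemize}
Then the maximal interval of existence $I$ of the solution $\ub$ of \eqref{system} is bounded.
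\end{teore}

We first put case (i) in the form of case (ii). For $\lambda>0$, the function $\lambda^2\ub(\lambda x,\lambda^2t)$ solves \eqref{system} on $\lambda^{-2}I$, with $\lambda^2\beta_k$ in place of $\beta_k$. When $n=5$, this change divides $Q$ by $\lambda$ and multiplies $K$ and $E$ by $\lambda$, where $E$ is computed with the new coefficients. It leaves \eqref{elliptic} and \eqref{hyp5} unchanged. Taking $\lambda=Q(\ub_0)/Q(\psib)$, we may assume from now on that
\begin{equation}\label{normal}
d:=\E(\psib)-E(\ub_0)>0,\qquad K(\ub_0)>K(\psib),\qquad Q(\ub_0)=Q(\psib)\ \text{ if }n=5.
\end{equation}

The proof rests on two lemmas.

\begin{lem}\label{lem:trap}
If $\ub_0$ is radial and satisfies \eqref{normal}, there is $c>0$ such that
\[
\T(\ub(t))\leq-c\,\big(1+K(\ub(t))\big),\qquad t\in I.
\]
\end{lem}

\begin{proof}
Write $\ub=\ub(t)$, which is non-zero by conservation of charge, and set
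\[
\mu=\frac{K(\psib)}{K(\ub)},\qquad\vb(x)=\mu^{n/4}\ub(\mu^{1/2}x).
\]
Then $Q(\vb)=Q(\ub)$, $K(\vb)=\mu K(\ub)=K(\psib)$ and $P(\vb)=\mu^{n/4}P(\ub)$. In particular $N(\vb)=N(\psib)$, and Corollary \ref{cor:compare} gives $\E(\vb)\geq\E(\psib)$. On the other hand $\E(\ub)\leq E(\ub_0)$, because $\beta_k\geq0$. Hence
\begin{equation}\label{key}
d\leq\E(\vb)-\E(\ub)=2(1-\mu^{n/4})P(\ub)-(1-\mu)K(\ub).
\end{equation}
This rules out $\mu=1$. Since $\mu$ is continuous in $t$ and $\mu<1$ at $t=0$, we have $\mu<1$ on $I$. Now \eqref{key} shows that $P(\ub)>0$. Inserting Bernoulli's inequality $1-\mu^{n/4}\leq\frac n4(1-\mu)$ in \eqref{key}, we get $d\leq-(1-\mu)\T(\ub)$, and so $\T(\ub)\leq-d$. Finally, the identity $(n-4)K=n\E-4\T$ gives
\[
1+K(\ub)\leq1+n|E(\ub_0)|+4|\T(\ub)|\leq\Big(\frac{1+n|E(\ub_0)|}{d}+4\Big)|\T(\ub)|.\qedhere
\]
\end{proof}

The second lemma is the usual localized virial estimate. Fix a smooth non-increasing function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\geq1$ define
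\[
X(x)=\chi(|x|/R)\,x,\qquad M(t)=\sum_k\alpha_k\im\int\overline u_k\,X\cdot\nabla u_k\,dx.
\]

\begin{lem}\label{lem:virial}
The function $M$ is $C^1$ on $I$ and, with $C$ independent of $R$ and $t$,
\[
M'\leq2\T(\ub)+C\int_{|x|\geq R}\big(R^{-2}|\ub|^2+|\ub|^3\big)\,dx.
\]
\end{lem}

\begin{proof}
The operator $\Lambda=X\cdot\nabla+\frac12\dv X$ is skew-symmetric and commutes with multiplication by $i$, and $M=\sum_k\alpha_k\langle iu_k,\Lambda u_k\rangle$. We compute first as if $\ub$ were smooth. Since $\langle u_k,\Lambda u_k\rangle=0$,
\[
M'=2\sum_k\langle i\alpha_k\partial_tu_k,\Lambda u_k\rangle
=2\sum_k\gamma_k\langle\nabla u_k,\nabla\Lambda u_k\rangle-2\sum_k\langle f_k(\ub),\Lambda u_k\rangle.
\]
In the kinetic term we use $\langle\partial_ju_k,\Lambda\partial_ju_k\rangle=0$ and
\[
\partial_j\Lambda u_k=\Lambda\partial_ju_k+\partial_jX\cdot\nabla u_k+\tfrac12(\partial_j\dv X)\,u_k.
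\]
For the nonlinear term, \eqref{euler} gives
\begin{equation}\label{nonlinear}
2\sum_k\langle f_k(\ub),\Lambda u_k\rangle=\int\big(2X\cdot\nabla[G(\ub)]+3(\dv X)G(\ub)\big)\,dx=\int(\dv X)G(\ub)\,dx.
\end{equation}
After one more integration by parts we obtain
\begin{equation}\label{virial}
\begin{split}
M'={}&2\sum_{k,j,m}\gamma_k\int\partial_jX_m\,\re(\partial_ju_k\,\partial_m\overline u_k)\,dx\\
&-\frac12\sum_k\gamma_k\int(\Delta\dv X)|u_k|^2\,dx-\int(\dv X)G(\ub)\,dx.
\end{split}
\end{equation}

To justify \eqref{virial}, let $\eta_\varepsilon$ be a mollifier in $x$. The function $\eta_\varepsilon*\ub\in C^1(I;\mathbf H^2)$ solves the equations in \eqref{system} with $\eta_\varepsilon*f_k(\ub)$ as the nonlinear terms. Apply the linear part of the computation to it, integrate over a compact time interval, and let $\varepsilon\to0$. The quadratic terms converge because $\ub\in C(I;\mathbf H^1)$. The nonlinear pairing converges because $f_k(\ub)\in C(I;L^{3/2})$ and $\ub\in L^2_{\mathrm{loc}}(I;\mathbf W^{1,3})$. For almost every $t$ we have $\ub(t)\in\mathbf W^{1,3}$, so $G(\ub(t))\in W^{1,1}$ and \eqref{nonlinear} holds. This proves \eqref{virial} in integrated form. Its right-hand side is continuous in $t$, so $M$ is $C^1$.

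The matrix
\[
\partial_jX_m=\chi(|x|/R)\,\delta_{jm}+\chi'(|x|/R)\frac{x_jx_m}{R|x|}
\]
is at most the identity, since $\chi\leq1$ and $\chi'\leq0$. Thus the first term in \eqref{virial} is at most $2K(\ub)$. Moreover $\dv X=n$ for $|x|\leq R$, while $|\dv X|\leq C$ and $|\Delta\dv X|\leq CR^{-2}$ everywhere. As $2K-nP=2\T$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}
Here constants may depend on the conserved charge, but not on $t$. Lemmas \ref{lem:virial}, \ref{lem:trap} and \ref{lem:tail} give, with $C$ independent of $R$,
\[
M'\leq-2c\,\big(1+K(\ub)\big)+CR^{-2}\big(1+K(\ub)^{1/4}\big).
\]
Fix $R$ so large that $M'\leq-c\,(1+K(\ub))$ on $I$. The field $X$ is bounded, so the Cauchy--Schwarz inequality gives $1+M^2\leq C_R(1+K(\ub))$. Therefore
\[
\frac{d}{dt}\arctan M=\frac{M'}{1+M^2}\leq-\frac{c}{C_R}\qquad\text{on }I.
\]
The range of $\arctan$ has length $\pi$, so the length of $I$ is at most $\pi C_R/c$.\qed

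\begin{obs}
The conclusion of Corollary \ref{cor:compare} also holds with the solution $\phib$ of Lemma \ref{lem:max} in place of $\psib$, and hence so does Theorem \ref{thm:blowup}. In dimension five this gives a blow-up criterion that does not rely on the existence of ground states, which was obtained in \cite{NP2} under \textnormal{(H8)}.
\end{obs}

\end{document}
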